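\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newenvironment{claimproof}{\par\noindent\underline{Proof of Claim:}\ }{\hfill$\Diamond$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
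\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\CL}{CL}

\title{Submodule Lattices over Double Points are Rank Symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that over a curve singularity of multiplicity at most two with finite residue field, every finite module of finite projective dimension has as many submodules of length $i$ as of colength $i$. We also show that this fails for every singularity of higher multiplicity. The rank symmetry of circular fence posets, found by Kantarc\i{} O\u{g}uz and Ravichandran, is the case of the node at $q=1$, and the rank symmetry of chainlink posets comes from other double points. By the same method we show that the Hecke operators $T(a)$ on $\GL_r$ commute for all $r$ if and only if the singularity is planar. In particular, a nonsingular matrix over a monogenic order has as many left divisors as right divisors of any given determinant.
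\end{abstract}

\maketitle

\section{Introduction}

The submodules of a finite module $M$ over a commutative local ring form a modular lattice, ranked by length. If $M$ has length $n$ and has $s_i(M)$ submodules of length $i$, we call $(s_0(M),\ldots,s_n(M))$ the \emph{rank sequence} of $M$. We say that $M$ is \emph{rank symmetric} if $s_i(M)=s_{n-i}(M)$ for all $i$. Finite abelian $p$-groups are rank symmetric, since their subgroup lattices are self-dual.

A far less obvious symmetry was found by Kantarc\i{} O\u{g}uz and Ravichandran \cite{KOR}. A \emph{circular fence} is the poset obtained by orienting the edges of an $n$-cycle, not all in the same direction. They proved that it has as many lower ideals of size $i$ as of size $n-i$, although its lattice of ideals is usually not self-dual. This was the main step in their proof of the unimodality conjecture of Morier-Genoud and Ovsienko \cite{MGO}, and they asked whether another point of view would make the symmetry natural. We show that it is a consequence of a theorem about modules over singular curves, and we determine exactly the rings for which that theorem holds.

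By a \emph{curve ring} we mean a Cohen--Macaulay local ring $(R,\mm)$ of dimension one with finite residue field. It need not be reduced or contain a field. We call $R$ \emph{planar} if $\mm$ can be generated by two elements, and a \emph{double point} if every ideal can be generated by two elements. The latter says that $R$ has multiplicity at most two, so we allow the smooth case. Examples of double points are the rings $\FF_q[[x,y]]/(f)$ with $f$ of order two, the localizations of quadratic orders at maximal ideals, and the group ring $\ZZ_p[C_p]$. A finite $R$-module is \emph{perfect} if it has finite projective dimension. These are the modules $\coker A=R^r/AR^r$, where $A$ is a square matrix whose determinant is not a zero divisor. We call such matrices \emph{nonsingular}.

\begin{example}\label{ex:intro}
Let $R=\FF_q[[x,y]]/(xy)$ be the node. A circular fence defines an $R$-module with one basis vector for each element, on which $x$ and $y$ act along the edges of the two orientations. These are band modules in the classification of Gelfand and Ponomarev \cite{GP}. For the fence with segments $(2,1,1,3)$, shown in Figure~\ref{fig:band}, we get
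\[M=\coker\begin{pmatrix} y&x^2\\-x&-y^3\end{pmatrix}.\]
Its lattice of submodules is not self-dual, but its rank sequence is
\[(1,\ q+1,\ q^2+q+1,\ 2q^2+q+1,\ 2q^2+q+1,\ q^2+q+1,\ q+1,\ 1).\]
Setting $q=1$ gives $(1,2,3,4,4,3,2,1)$, which counts the lower ideals of the fence.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\node (1) at (3.5,-1) {$v_1$};
\node (2) at (1,.9) {$v_2$};
\node (3) at (2,2.1) {$v_3$};
\node (4) at (3.1,.9) {$v_4$};
\node (5) at (4.2,2.1) {$v_5$};
\node (6) at (5.3,1) {$v_6$};
\node (7) at (6.4,-.1) {$v_7$};
\draw[->] (3)--node[above left]{$x$}(2);
\draw[->] (2)--node[below left]{$x$}(1);
\draw[->] (3)--node[below left]{$y$}(4);
\draw[->] (5)--node[below right]{$x$}(4);
\draw[->] (5)--node[above right]{$y$}(6);
\draw[->] (6)--node[above right]{$y$}(7);
\draw[->] (7)--node[below]{$y$}(1);
\end{tikzpicture}
\caption{The module of the circular fence $(2,1,1,3)$. Products not shown are zero.}\label{fig:band}
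\end{figure}

The following is our main result.

\begin{thm}\label{thm:main}
A curve ring is a double point if and only if all of its perfect modules are rank symmetric.
\end{thm}

The submodules of $\coker A$ are the quotients $L/AR^r$ with $AR^r\subseteq L\subseteq R^r$. The symmetry persists when we fix the isomorphism class of $L$.

\begin{thm}\label{thm:refined}
Let $R$ be a double point, $A$ a nonsingular $r\times r$ matrix over $R$, and $\Lambda$ an $R$-module. Among the modules $L\cong\Lambda$ with $AR^r\subseteq L\subseteq R^r$, there are as many for which $R^r/L$ has length $i$ as there are for which $L/AR^r$ has length $i$.
\end{thm}

Taking $\Lambda$ free, we are counting factorizations $A=BC$. This case holds for many more rings, and in a sharper form. A \emph{left divisor} of $A$ is a square matrix $B$ such that $A=BC$ for some $C$, where $B$ and $BU$ are identified for $U\in\SL_r(R)$. \emph{Right divisors} are defined in the same way. Let $K$ be the total ring of fractions of $R$. For a non-zerodivisor $a\in R$, the \emph{Hecke operator} $T(a)$ acts on functions on $\GL_r(K)/\GL_r(R)$ by
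\[(T(a)F)(g)=\sum_B F(gB),\]
where $B$ runs over the $r\times r$ matrices over $R$ of determinant $a$, modulo $\SL_r(R)$ on the right.

\begin{thm}\label{thm:hecke}
For a curve ring $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is planar.
\item[(b)] For every non-zerodivisor $a$, every nonsingular matrix over $R$ has as many left divisors as right divisors of determinant $a$.
\item[(c)] For every $r$, the operators $T(a)$ commute with one another.
\end{enumerate}
\end{thm}

Both symmetries pass from local rings to orders in number fields.

\begin{corollary}\label{cor:orders}
Let $A$ be a nonsingular matrix over an order $\OO$ in a number field.
\begin{enumerate}
\item[(a)] If $\OO$ is quadratic, then $\coker A$ has as many submodules of order $d$ as of index $d$, for every $d$.
\item[(b)] If $\OO=\ZZ[\alpha]$, then $A$ has as many left divisors as right divisors of determinant $a$, for every nonzero $a\in\OO$.
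\end{enumerate}
\end{corollary}

The symmetry of circular fences has several proofs. Besides the inductive one in \cite{KOR}, there is a bijection due to Elizalde and Sagan \cite{ES}. In terms of $2\times2$ matrices it is the palindromicity of traces shown by Leclere and Morier-Genoud \cite{LMG}. Kantarc\i{} O\u{g}uz, \"Ozel and Ravichandran \cite{KOOR} used such matrices to extend the symmetry to \emph{chainlink posets}, under a hypothesis on the link number for which they had no conceptual explanation. In Section~\ref{sec:fences} we deduce both results from Theorem~\ref{thm:main}. The hypothesis is what allows the corresponding module to be defined over a double point.

Over a discrete valuation ring, the symmetries above are classical: every double coset of $\GL_r(R)$ is stable under transposition. This argument is not available over singular rings, whose Hecke algebras need not be commutative. The closest results we know are on certain non-reduced curves. Braverman, Kazhdan and Polishchuk \cite{BKP} proved that the operators of \emph{simple} divisors commute for $\GL_2$, and with Wong \cite{BKPW} they treated other reductive groups by a global argument. For a simple divisor, $a\notin\mm^2$ and $T(a)$ is a single double coset. Theorem~\ref{thm:hecke} covers all divisors on all planar curves, for the groups $\GL_r$. Functional equations of a different kind, for the submodules of finite index in a torsion-free module, are proved by Huang and Jiang \cite{HJ}.

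Our proof compares $\coker A$ with $\coker A^\tp$. Homomorphisms from the first into a finite module $N$ are equinumerous with homomorphisms from the second into the dual of $N$. To count quotients we need surjections, and M\"obius inversion introduces a correction that depends only on the extensions of semisimple modules by $N$. Over a double point, a structure theorem of Bass \cite{Bass} shows that this correction is the same for $N$ and its dual. Passing between homomorphisms and surjections is a standard device, used for instance in the moment method of Sawin and Wood \cite{SW}. Related Hall algebra identities give reciprocity laws on smooth threefolds in the work of Gholampour and Kool \cite{GK}.

Our theorems concern symmetry only. Unimodality does not hold in this generality, see Section~\ref{sec:further}, and we do not obtain a new proof of it for fences.

\section{Notation and Terminology}\label{sec:notation}

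Throughout, $(R,\mm)$ is a curve ring with residue field $k$ of order $q$ and total ring of fractions $K$. Non-zerodivisors are called \emph{regular}. They are the elements lying in no minimal prime. We write $\ell(N)$ for the length of a module, $\mu(N)$ for its minimal number of generators, and $\sigma(N)=\dim_k\Hom(k,N)$ for the dimension of its socle. There are finitely many isomorphism classes of modules of each length. The facts recalled below are standard, see \cite[Chapters 1, 3 and 4]{BH} and \cite[Chapter 1 and Appendix A]{LW}.

A perfect module $X$ has projective dimension at most one, so $X\cong\coker A$ with $A$ nonsingular. The ideal $(\det A)R$ is the zeroth Fitting ideal of $X$. It depends only on $X$, and we denote it by $\det X$. We have $\ell(X)=\ell(R/\det X)$. The module $k$ is perfect only when $R$ is a discrete valuation ring.

We write $D$ for Matlis duality. It is an exact contravariant involution on finite modules, which preserves length, fixes $k$ and exchanges $\mu$ and $\sigma$. It reverses the lattice of submodules, and hence the rank sequence.

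An \emph{$R$-lattice} of rank $r$ is a finitely generated submodule $L\subseteq K^r$ with $KL=K^r$. Its dual $L^*=\Hom(L,R)$ is again an $R$-lattice, and an $R$-lattice of finite projective dimension is free. Two $R$-lattices are \emph{stably isomorphic} if they become isomorphic after adding free summands. As $R$ is local, stably isomorphic $R$-lattices of the same rank are isomorphic.

The ring $R$ is \emph{Gorenstein} if $\sigma(R/xR)=1$ for a regular $x\in\mm$. Planar rings are Gorenstein. If $R$ is Gorenstein, then $K/R$ is the injective hull of $k$, every $R$-lattice satisfies $L^{**}=L$, and
\begin{equation}\label{eq:dual}
D(L/L')\cong L'^*/L^*
\end{equation}
for $R$-lattices $L'\subseteq L$ of the same rank. In particular $D(\coker A)\cong\coker A^\tp$.

The \emph{multiplicity} $e$ of $R$ is the value of $\mu(\mm^j)$ for large $j$. Every ideal can be generated by $e$ elements, so $R$ is a double point exactly when $e\le2$.

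\section{An Example}\label{sec:example}

We return to the module $M$ of Example~\ref{ex:intro}, to see how differently its submodules are arranged at the two ends of the lattice.

The socle of $M$ is $\langle v_1,v_4\rangle$, so there are $q+1$ submodules of length one. A vector is sent into the socle by both $x$ and $y$ exactly when it lies in $\langle v_1,v_4,v_2,v_7\rangle$, and both images are then multiples of $v_1$. So apart from the socle, there are $q^2+q$ submodules of length two, and all of them contain $v_1$.

Now let $u_1,\ldots,u_7$ be the dual basis of $DM$, obtained by reversing the arrows in Figure~\ref{fig:band}. The socle is $\langle u_3,u_5\rangle$. Modulo the socle, the vectors sent into it are $u=c_2u_2+c_4u_4+c_6u_6$, with
\[xu=c_2u_3+c_4u_5,\qquad yu=c_4u_3+c_6u_5.\]
These span a line exactly on the conic $c_2c_6=c_4^2$, and each line in the socle comes from one point of the conic. Again there are $q^2+q$ submodules of length two besides the socle, but this time each of the $q+1$ lines lies in $q$ of them. So the lattice is not self-dual.

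A similar count in length three gives the following numbers.
\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline
& Containing the socle & With simple socle & Total\\
\hline\hline
$M$ & $q+1$ & $2q^2$ & $2q^2+q+1$\\
\hline
$DM$ & $q^2+q+1$ & $q^2$ & $2q^2+q+1$\\
\hline
\end{tabular}
\end{center}

The role of the multiplicity can be seen on a smaller module. For a finite module $N$, put
\begin{equation}\label{eq:eps}
\varepsilon(N)=\dim_k\Ext^1(k,N)-\dim_k\Hom(k,N).
\end{equation}
By duality, $\varepsilon(DN)$ is the number of relations of $N$ minus its number of generators. Take $R=\FF_q[[x,y]]/(f)$ with $f$ of order at least two, and $N=R/\mm^2$. The module $DN$ has two generators and three relations, so $\varepsilon(N)=1$. On the other hand $\varepsilon(DN)=\mu(\mm^2)-1$. This is $1$ if $f$ has order two, and $2$ otherwise. We will see that rank symmetry is governed by the equality $\varepsilon(N)=\varepsilon(DN)$.

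\section{Comparing a Matrix with its Transpose}

In this section $R$ is any curve ring. A \emph{weight} is a rational valued function $w$ on isomorphism classes of finite modules. For a finite module $M$ we set
\[Z_w(M;t)=\sum_{U\subseteq M}w(M/U)\,t^{\ell(M/U)},\]
the sum being over submodules. For $j\ge0$ and a finite module $N$ we set
\[\Phi_{w,j}(N)=\frac{1}{|\Hom(k^j,N)|}\sum_{\xi\in\Ext^1(k^j,N)}w(X_\xi),\]
where $0\to N\to X_\xi\to k^j\to0$ represents $\xi$. For the constant weight we have $\Phi_{1,1}(N)=q^{\varepsilon(N)}$.

\begin{lemma}\label{lem:hom}
For a square matrix $A$ and a finite module $N$, we have
\[|\Hom(\coker A,N)|=|\Hom(\coker A^\tp,DN)|.\]
\end{lemma}
\begin{proof}
The left side is the order of the kernel of $A^\tp$ acting on $N^r$. As $N^r$ is finite, this is also the order of the cokernel. The dual of that cokernel is the kernel of $A$ acting on $(DN)^r$, which is $\Hom(\coker A^\tp,DN)$.
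\end{proof}

\begin{lemma}\label{lem:expansion}
For every finite module $M$ and weight $w$,
\[Z_w(M;t)=\sum_N\sum_{j\ge0}\frac{|\Hom(M,N)|}{|\Aut N|}\cdot\frac{\Phi_{w,j}(N)\,t^{\ell(N)+j}}{(1-q)(1-q^2)\cdots(1-q^j)},\]
where $N$ runs over the isomorphism classes of finite modules.
\end{lemma}
\begin{proof}
Writing $\Sur$ for the set of surjective homomorphisms, we have
\[Z_w(M;t)=\sum_X\frac{|\Sur(M,X)|}{|\Aut X|}\,w(X)\,t^{\ell(X)}.\]
In the lattice of submodules of $X$, the M\"obius function of the interval $[Y,X]$ is $(-1)^jq^{\binom j2}$ if $X/Y\cong k^j$, and is zero if $X/Y$ is not semisimple \cite[Sections 3.9 and 3.10]{Stanley}. Sorting homomorphisms by their image and inverting gives
\[|\Sur(M,X)|=\sum_N\sum_{j\ge0}(-1)^jq^{\binom j2}\,g^X_{j,N}\,|\Hom(M,N)|,\]
where $g^X_{j,N}$ is the number of $Y\subseteq X$ with $Y\cong N$ and $X/Y\cong k^j$.

There are $g^X_{j,N}|\Aut N||\GL_j(k)|$ exact sequences $0\to N\to X\to k^j\to0$. The group $\Aut X$ acts on them with stabilizers isomorphic to $\Hom(k^j,N)$, and its orbits are the classes $\xi$ with $X_\xi\cong X$. This gives Riedtmann's formula \cite{Riedtmann}:
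\[\frac{g^X_{j,N}}{|\Aut X|}=\frac{\#\{\xi: X_\xi\cong X\}}{|\Hom(k^j,N)|\,|\Aut N|\,|\GL_j(k)|}.\]
Substituting and using $|\GL_j(k)|=q^{\binom j2}(q-1)\cdots(q^j-1)$ proves the lemma. Each power of $t$ involves only finitely many terms.
\end{proof}

For the converse statements, we need to know that perfect modules can tell all finite modules apart.

\begin{lemma}\label{lem:independent}
As $N$ runs over the isomorphism classes of finite modules, the functions $h_N(M)=|\Hom(M,N)|$ on perfect modules $M$ are linearly independent.
\end{lemma}
\begin{proof}
Each $h_N$ is a character of the monoid of perfect modules under direct sum. Distinct characters are linearly independent, so it suffices to show that $h_N=h_{N'}$ implies $N\cong N'$.

Choose a regular $x\in\mm$ that annihilates $N$ and $N'$. Evaluating at $R/xR$ gives $|N|=|N'|$. Let $Y$ be any finite module. Padding a presentation matrix of $Y$ with zeros, we get a square matrix $B$ with $\coker B\cong Y\oplus R^m$ for some $m$. Modulo any minimal prime, the powers of $x$ are distinct and $\det(B+zI)$ is a monic polynomial in $z$. Hence $A=B+x^hI$ is nonsingular for some $h\ge1$. The matrices $A$ and $B$ agree modulo $x$, so
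\[h_N(\coker A)=|\Hom(Y,N)|\,|N|^m,\]
and likewise for $N'$. Therefore $|\Hom(Y,N)|=|\Hom(Y,N')|$ for every finite $Y$.

We finish with an argument of Lov\'asz \cite{Lovasz}. Sorting homomorphisms by their kernel and inducting on $\ell(Y)$, we see that $Y$ has as many embeddings in $N$ as in $N'$. So $N$ embeds in $N'$, and $N\cong N'$.
\end{proof}

\begin{prop}\label{prop:criterion}
For a weight $w$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Z_w(\coker A;t)=Z_w(\coker A^\tp;t)$ for every nonsingular matrix $A$.
\item[(b)] $\Phi_{w,j}(N)=\Phi_{w,j}(DN)$ for every $j\ge0$ and every finite module $N$.
\end{enumerate}
\end{prop}
\begin{proof}
Expand $Z_w(\coker A^\tp;t)$ by Lemma~\ref{lem:expansion}, replace $N$ by $DN$ in the sum, and apply Lemma~\ref{lem:hom}. Since $D$ preserves lengths and orders of automorphism groups, the difference of the two sides of (a) is
\[\sum_N\sum_{j\ge0}\frac{h_N(\coker A)}{|\Aut N|}\cdot\frac{\Phi_{w,j}(N)-\Phi_{w,j}(DN)}{(1-q)\cdots(1-q^j)}\,t^{\ell(N)+j}.\]
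So (b) implies (a). The coefficient of each power of $t$ is a finite linear combination of the $h_N$, with at most one value of $j$ for each $N$. So (a) implies (b) by Lemma~\ref{lem:independent}.
\end{proof}

\section{Types of Finite Modules}

In this section $R$ is Gorenstein. We will attach to each finite module an invariant that controls the numbers $\Phi_{w,j}$, and then show that over a double point this invariant does not change under duality.

Every finite module $N$ embeds in $(K/R)^r$ for some $r$. So $N\cong L/Q$ for $R$-lattices $Q\subseteq L$ of rank $r$ with $Q$ free. We call $L$ a \emph{numerator} of $N$. By (\ref{eq:dual}) we have $DN\cong Q^*/L^*$. Schanuel's lemma then shows that $L^*$, and therefore $L$, is determined by $N$ up to stable isomorphism.

\begin{defn}
The \emph{type} of a finite module is the stable isomorphism class of its numerators.
\end{defn}

Types add under direct sums, and $N$ is perfect exactly when its numerators are free. If two modules have the same type, we can add free summands to $L$ and $Q$ so that they have the same numerator.

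Suppose that $N=L/Q$ as above, and let $F\to L$ be a surjection from a free module, with kernel $\Omega$. The kernel of the composite $F\to N$ is an extension of the free module $Q$ by $\Omega$. Hence
\begin{equation}\label{eq:syzygy}
N\cong F/L',\qquad\text{where } L'\cong\Omega\oplus Q.
\end{equation}
By (\ref{eq:dual}), $L'^*$ is a numerator of $DN$.

For a homomorphism $\varphi:k^j\to K^r/L$, let $L_\varphi\subseteq K^r$ be the preimage of the image of $\varphi$.

\begin{lemma}\label{lem:extensions}
Let $N=L/Q$ with $Q$ free of rank $r$. The modules $X_\xi$ for $\xi\in\Ext^1(k^j,N)$ are the modules $L_\varphi/Q\oplus\ker\varphi$, and
\[\Phi_{w,j}(N)=q^{-jr}\sum_{\varphi:\,k^j\to K^r/L}w\big(L_\varphi/Q\oplus\ker\varphi\big).\]
In particular, if $w(X)$ depends only on the type of $X$, then $\Phi_{w,j}(N)$ depends only on the type of $N$.
\end{lemma}
\begin{proof}
The module $K^r/Q$ is injective, with socle $k^r$. So the sequence $0\to N\to K^r/Q\to K^r/L\to0$ gives an exact sequence
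\[0\to\Hom(k^j,N)\to\Hom(k^j,K^r/Q)\to\Hom(k^j,K^r/L)\to\Ext^1(k^j,N)\to0,\]
in which each $\xi$ has $q^{jr}/|\Hom(k^j,N)|$ preimages $\varphi$. The extension attached to $\varphi$ is the pullback of $K^r/Q\to K^r/L$ along $\varphi$. Choosing a complement to $\ker\varphi$ in $k^j$ identifies it with $L_\varphi/Q\oplus\ker\varphi$, and the formula follows. The type of this module depends on $L$ and $\varphi$ but not on $Q$, which gives the last statement.
\end{proof}

\begin{lemma}\label{lem:twogen}
Suppose that $N$ has a numerator which is a direct sum of $R$-lattices of rank one, each generated by two elements. Then $N$ and $DN$ have the same type.
\end{lemma}
\begin{proof}
Let $I=Ru+Rv$ be an $R$-lattice of rank one, and identify $I^*$ with $\{z\in K:zI\subseteq R\}$. We first check that
\begin{equation}\label{eq:koszul}
0\longrightarrow I^*\xrightarrow{\ z\mapsto(zv,-zu)\ }R^2\xrightarrow{\ (u,v)\ }I\longrightarrow0
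\end{equation}
is exact. Choose $b,c\in K$ with $bu+cv=1$. This relation shows that the first map is injective. If $\alpha u+\beta v=0$ with $\alpha,\beta\in R$, then $z=c\alpha-b\beta$ satisfies $zv=\alpha$ and $-zu=\beta$, as required.

Adding these sequences over the summands of the numerator $L$, we may take $\Omega\cong L^*$ in (\ref{eq:syzygy}). Then $DN$ has the numerator $L^{**}\oplus Q^*$, which is stably isomorphic to $L$.
\end{proof}

The next lemma is due to Bass \cite{Bass}. We include his argument, since we allow rings with nilpotent elements.

\begin{lemma}\label{lem:bass}
Over a double point, every $R$-lattice $L$ is a direct sum of $R$-lattices of rank one, and $L^*\cong L$.
\end{lemma}
\begin{proof}
Let $L\neq0$ and put $R'=\{z\in K:zL\subseteq L\}$. This ring is a finitely generated $R$-module, so it is semilocal. Each of its ideals is isomorphic as an $R$-module to an ideal of $R$, and so has two generators. Hence the localizations of $R'$ at its maximal ideals are planar curve rings, and $L$ is reflexive as an $R'$-module. Write $L^\vee=\Hom_{R'}(L,R')$.

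Let $\nn$ be a maximal ideal of $R'$. There is $z\in K\setminus R'$ with $z\nn\subseteq R'$, because the finite ring $R'/xR'$, for $x\in\mm$ regular, has a nonzero element annihilated by $\nn$. If every $\psi\in L^\vee$ had image in $\nn$, we would get $zL^\vee\subseteq L^\vee$. Reflexivity would give $zL\subseteq L$, contrary to the definition of $R'$. So for each $\nn$ some $\psi\in L^\vee$ has image not contained in $\nn$. By the Chinese remainder theorem, a combination of these maps is a surjection $L\to R'$. It splits, so $L\cong R'\oplus L_1$ with $L_1$ an $R$-lattice of smaller rank.

By induction, $L$ is a direct sum of such rings $R'$. Finally, $R'^*$ has rank one, and $zR'^*\subseteq R'^*$ holds exactly when $z\in R'$, by reflexivity over $R$. The argument above, applied to $R'^*$, shows that $R'^*\cong R'$.
\end{proof}

An $R$-lattice of rank one is isomorphic to an ideal. So the last two lemmas combine to give the following.

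\begin{corollary}\label{cor:selfdual}
Over a double point, every finite module has the same type as its dual.
\end{corollary}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Put $P=R^r$ and $Q=AR^r$. We may assume that $\Lambda$ is an $R$-lattice of rank $r$, since otherwise both counts are zero. Let $w(X)=1$ if the type of $X$ is the class of $\Lambda$, and $w(X)=0$ otherwise. By Lemma~\ref{lem:extensions} and Corollary~\ref{cor:selfdual}, condition (b) of Proposition~\ref{prop:criterion} holds. Therefore
\[Z_w(P/Q;t)=Z_w(Q^*/P^*;t).\]

The quotients of $P/Q$ are the modules $P/L$ with $Q\subseteq L\subseteq P$. The dual of $P/L$ has numerator $L^*\cong L$. So by Corollary~\ref{cor:selfdual}, $w(P/L)=1$ exactly when $L\cong\Lambda$. The quotients of $Q^*/P^*$ are the modules $Q^*/L^*\cong D(L/Q)$, for the same $L$. Such a module has the length and type of $L/Q$, so again its weight is $1$ exactly when $L\cong\Lambda$. The displayed identity now reads
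\[\sum_{L\cong\Lambda}t^{\ell(P/L)}=\sum_{L\cong\Lambda}t^{\ell(L/Q)},\]
where both sums are over $Q\subseteq L\subseteq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $R$ is a double point, we sum Theorem~\ref{thm:refined} over the isomorphism classes of $\Lambda$. For the converse, assume that every perfect module is rank symmetric.

\begin{claim}\label{claim:gor}
$R$ is Gorenstein, and $\varepsilon(N)=\varepsilon(DN)$ for every finite module $N$.
\end{claim}
\begin{claimproof}
For regular $x\in\mm$, the perfect module $R/xR$ has exactly one maximal submodule. By symmetry it has exactly one simple submodule, so $R$ is Gorenstein. Then $\coker A^\tp\cong D(\coker A)$, and rank symmetry is condition (a) of Proposition~\ref{prop:criterion} for the weight $w=1$. Condition (b) with $j=1$ is the desired equality.
\end{claimproof}

\begin{claim}\label{claim:betti}
Let $L$ be an $R$-lattice of rank one, and let $\Omega$ be the kernel of a surjection $R^{\mu(L)}\to L$. Then
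\[\mu(\Omega)=\mu(L)+\mu(L^*)-2.\]
\end{claim}
\begin{claimproof}
Choose a free $Q\subseteq L$ of rank one and put $N=L/Q$. Lemma~\ref{lem:extensions} with $w=1$ and $j=1$ gives $\varepsilon(N)=\sigma(K/L)-1$. The socle of $K/L$ is $(\mm L^*)^*/L$, which is dual to $L^*/\mm L^*$. So $\varepsilon(N)=\mu(L^*)-1$. On the other hand, applying $\Hom(-,k)$ to the presentation (\ref{eq:syzygy}) gives
\[\varepsilon(DN)=\dim\Ext^1(N,k)-\dim\Hom(N,k)=\mu(\Omega)+1-\mu(L).\]
The two are equal by Claim~\ref{claim:gor}.
\end{claimproof}

We apply Claim~\ref{claim:betti} to $L=\mm^j$ with $j$ large. Let $e$ be the multiplicity of $R$ and $d=\mu(\mm)$. These numbers, and those in the claim, are unchanged by the flat extension $R\to R[T]_{\mm R[T]}$. So in computing them we may assume that the residue field is infinite. Then $\mm$ has a principal reduction: there is a regular $x\in\mm$ with $\mm^{j+1}=x\mm^j$ for all large $j$. By Nakayama's lemma, $x\notin\mm^2$.

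Every $R$-lattice $J$ of rank one contains a copy of $R$ with finite colength, so $\ell(J/xJ)=\ell(R/xR)$. As $\mm L=xL$, we get $\mu(L)=e=\ell(R/xR)$. The elements of $x^{-1}\mm$ preserve $L$, so they also preserve $L^*$. Hence $\mm L^*=xL^*$ and $\mu(L^*)=e$ as well.

Since $x$ is regular on $R$ and on $L$, a minimal free resolution of $L$ reduces to one of $L/xL\cong k^e$ over $R/xR$. This gives $\mu(\Omega)=e\,\mu(\mm/xR)=e(d-1)$. Claim~\ref{claim:betti} becomes $e(d-1)=2e-2$, that is, $e(3-d)=2$. Therefore $e\le2$.
\end{proof}

\section{Commuting Hecke Operators}

For regular $a\in R$, let $w_a(X)=1$ if $X$ is perfect with $\det X=aR$, and $w_a(X)=0$ otherwise. The map $B\mapsto BR^r$ is a bijection from the left divisors of $A$ of determinant $a$ to the modules $L$ with $AR^r\subseteq L\subseteq R^r$ and $w_a(R^r/L)=1$. So $Z_{w_a}(\coker A;t)$ is $t^{\ell(R/aR)}$ times the number of these left divisors. Transposition exchanges left and right divisors. By Proposition~\ref{prop:criterion}, condition (b) of Theorem~\ref{thm:hecke} is therefore equivalent to
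\begin{equation}\label{eq:heckecond}
\Phi_{w_a,j}(N)=\Phi_{w_a,j}(DN)\qquad\text{for all $a$, $j$ and $N$.}
\end{equation}

\begin{prop}\label{prop:planar}
If $R$ is planar, then (\ref{eq:heckecond}) holds.
\end{prop}
\begin{proof}
If $R$ is a discrete valuation ring, then $DN\cong N$ and there is nothing to prove. Otherwise $k$ is not perfect, and neither is any module with $k$ as a summand. Fix $j$. For an $R$-lattice $L$ of rank $r$, let $G(L)$ be the finite set of injective maps $\varphi:k^j\to K^r/L$ such that $L_\varphi$ is free. For free $Q\subseteq L$ of rank $r$, Lemma~\ref{lem:extensions} gives
\begin{equation}\label{eq:count}
\Phi_{w_a,j}(L/Q)=q^{-jr}\,\#\{\varphi\in G(L):\det(L_\varphi/Q)=aR\}.
\end{equation}

If both sides of (\ref{eq:heckecond}) vanish we are done. So after exchanging $N$ and $DN$ if necessary, we may assume that $N=L/Q$ with $G(L)$ nonempty. Then $L$ is the kernel of a surjection from a free $R$-lattice onto $k^j$. In a suitable basis,
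\[L=\mm^{\oplus j}\oplus R^{r-j}\subseteq R^r.\]
As $\mm$ has two generators, Lemma~\ref{lem:twogen} shows that $N$ and $DN$ have the same type. Adding free summands, which enlarges $r$ and keeps the form of $L$, we may write $DN\cong L/Q'$ with the same $L$ and with $Q'$ free.

Let $\Gamma\subseteq\GL_r(K)$ be the automorphism group of $L$. It acts on $G(L)$. We also let $g\in\Gamma$ act on the principal fractional ideals of $R$, by multiplication by $(\det g)^{-1}$. Since $L_{g\varphi}=gL_\varphi$, the two maps
\[\delta(\varphi)=\det(L_\varphi/Q),\qquad \delta'(\varphi)=\det(L_\varphi/Q')\]
are $\Gamma$-equivariant.

\begin{claim}\label{claim:transitive}
$\Gamma$ acts transitively on $G(L)$.
\end{claim}
\begin{claimproof}
Each $\varphi\in G(L)$ gives a surjection $\pi_\varphi:L_\varphi\to L_\varphi/L\xrightarrow{\varphi^{-1}}k^j$ with kernel $L$. In a suitable basis of $L_\varphi$, it is the standard projection $R^r\to k^j$. So for $\varphi,\psi\in G(L)$ there is an isomorphism $g:L_\varphi\to L_\psi$ with $\pi_\psi g=\pi_\varphi$. It preserves $L$ and carries $\varphi$ to $\psi$.
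\end{claimproof}

\begin{claim}\label{claim:meet}
The images of $\delta$ and $\delta'$ intersect.
\end{claim}
\begin{claimproof}
Write $\mm=(x,y)$ and $Q=AR^r$. The first $j$ rows of $A$ have entries in $\mm$, so we can choose $j\times r$ matrices $B,C$ and an $(r-j)\times r$ matrix $E$ with
\[A=\begin{pmatrix}xB+yC\\E\end{pmatrix}.\qquad\text{Put}\qquad A'=\begin{pmatrix}B&yI_j\\C&-xI_j\\E&0\end{pmatrix}.\]
The matrix $A'$ is square, and $\det A'=\pm\det A$. To see this, treat $x,y$ and the entries of $B,C,E$ as indeterminates. Replacing the first block row of $A'$ by $x$ times itself plus $y$ times the second gives $x^j\det A'=\pm x^j\det A$, and we cancel $x^j$.

Let $H=R^2/R(y,-x)$. By (\ref{eq:koszul}), the map $(x,y):H\to\mm$ is onto with kernel $\mm^*/R\cong k$. The cokernel of the last $j$ columns of $A'$ is $H^{\oplus j}\oplus R^{r-j}$, which thus maps onto $L$ with kernel $k^j$. The first $r$ columns of $A'$ lift a basis of $Q$, so they span a submodule that maps isomorphically onto $Q$. We obtain an exact sequence
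\[0\to k^j\to\coker A'\to N\to0.\]
Its dual is $0\to DN\to\coker A'^{\,\tp}\to k^j\to0$, whose middle term is perfect with determinant $(\det A)R$. By Lemma~\ref{lem:extensions}, this middle term is $L_\varphi/Q'$ for some $\varphi\in G(L)$. So $(\det A)R$ lies in the image of $\delta'$. It also lies in the image of $\delta$, as we see by taking $L_\varphi=R^r$.
\end{claimproof}

By Claim~\ref{claim:transitive}, each of $\delta$ and $\delta'$ maps $G(L)$ onto a single $\Gamma$-orbit, with fibres of constant size. By Claim~\ref{claim:meet}, the two orbits coincide. So $\delta$ and $\delta'$ take each value equally often, and (\ref{eq:count}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
The operator $T(a)T(b)$ sends $F$ to the function $g\mapsto\sum_Am_A\,F(gA)$. Here $A$ runs over the matrices of determinant $ab$ modulo $\SL_r(R)$, and $m_A$ is the number of left divisors of $A$ of determinant $a$. For $T(b)T(a)$, the coefficient is instead the number of right divisors of determinant $a$. If $a$ does not divide $\det A$, there are no divisors of either kind. So (b) and (c) are equivalent, and Proposition~\ref{prop:planar} shows that (a) implies (b).

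Now assume (b), so that (\ref{eq:heckecond}) holds. Choose a regular $x\in\mm^2$, and let $d=\mu(\mm)$ and $\theta=\sigma(R/xR)=\dim\Ext^1(k,R)$. For $s\ge1$, consider
\[N=\mm/xR\oplus(R/xR)^{s-1}.\]
We have $\sigma(DN)=\mu(N)=d+s-1$ and $\mu(DN)=\sigma(N)=s\theta$. As $N$ is a maximal submodule of $(R/xR)^s$, the number $\Phi_{w_a,1}(N)$ is positive for $a=x^s$. By (\ref{eq:heckecond}), there is an exact sequence $0\to DN\to X\to k\to0$ with $X$ perfect. Applying $\Hom(k,-)$ and $k\otimes-$ to it gives
\[d+s-1\le\sigma(X)\le d+s,\qquad s\theta-d\le\mu(X)\le s\theta+1.\]
A minimal presentation matrix of $X$ is nonsingular of size $\mu(X)$, with entries in $\mm$. Applying $\Hom(k,-)$ to this presentation gives $\sigma(X)=\theta\,\mu(X)$. Hence $\theta(s\theta-d)\le d+s$ for every $s$, which forces $\theta=1$. Taking $s=1$, we conclude that $d\le\sigma(X)=\mu(X)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orders}]
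The module $\coker A$ is the direct sum of its localizations, and its lattice of submodules is the product of theirs. Ideals of a quadratic order have two generators already over $\ZZ$. So Theorem~\ref{thm:main} applies to each factor, which gives (a).

The maximal ideals of $\ZZ[\alpha]$ have two generators, so its localizations are planar. Over a one-dimensional noetherian ring, a finitely generated projective module of constant rank with trivial determinant is free, by Serre's splitting theorem. So a choice of a left divisor of determinant $a$ at each maximal ideal comes from a unique left divisor over $\OO$. The same is true of right divisors, and (b) follows from Theorem~\ref{thm:hecke}.
\end{proof}

\section{Circular Fences and Chainlinks}\label{sec:fences}

Let $h\ge1$, and let $a_1,\ldots,a_s\ge h$ be integers with sum $n$, not all equal to $h$. Reading indices modulo $s$, consider the lattice points of the chainlink polytope of \cite{KOOR}:
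\[\CL(a,h)=\{z\in\ZZ^s:\ 0\le z_i\le a_i,\ \ z_i-z_{i+1}\le a_i-h\ \text{ for all }i\}.\]
Let $r_m$ be the number of these points with coordinate sum $m$. When all $a_i\ge2h$, they are the lower ideals of a chainlink poset. When $h=1$, they are the lower ideals of a circular fence, and every circular fence arises in this way. Indeed, cutting the fence at its down steps leaves chains with $a_1,\ldots,a_s$ elements, and an ideal that contains all of one chain must contain the bottom of the next. Figure~\ref{fig:band} corresponds to $a=(3,2,1,1)$.

\begin{corollary}[\cite{KOR,KOOR}]
If $h=1$, or if $a_i\ge2h$ for all $i$, then $r_m=r_{n-m}$ for all $m$.
\end{corollary}
\begin{proof}
Put $d_i=a_i-h$ and $c=d_1+\cdots+d_s\ge1$. Let $k=\FF_q$ with $q>s+1$, and let $S=k[[x,y]]$. Let $I$ be the free $k[[x]]$-module with basis $g_1,\ldots,g_s$, and let $y$ act on it by $yg_i=x^{d_{i+1}}g_{i+1}$. Then $y^s=x^c$ on $I$, so $I$ is an $S$-module. It is presented over $S$ by the square matrix $yI_s-Y$, where $Y$ is the matrix of $y$ over $k[[x]]$.

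The module $M=I/x^hyI$ has the basis $x^jg_i$ with $0\le j<a_i$. The span of the last $z_i$ basis vectors for each $i$ is a submodule exactly when $z\in\CL(a,h)$. So $r_m$ counts the submodules of length $m$ that are spanned by basis vectors.

\begin{claim}\label{claim:double}
$M$ is a perfect module over a double point.
\end{claim}
\begin{claimproof}
It is enough to find $f\in S$ of order two with $fI=x^hyI$. For then $M$ is the cokernel of a square matrix over $S/(f)$, and this matrix is nonsingular because $M$ is finite. If $h=1$, we take $f=xy$.

If all $a_i\ge2h$, then all $d_i\ge h$. So $\eta=x^{-h}y$ is an endomorphism of $I$, with $\eta^s=x^{c-sh}$. Choose $\lambda\in k^\times$ with $\lambda^s\neq1$. Then $1-\lambda\eta$ is invertible on $I$, since it divides the unit $1-\lambda^sx^{c-sh}$. We take $f=x^hy-\lambda y^2$, which acts on $I$ as $x^hy(1-\lambda\eta)$.
\end{claimproof}

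\begin{claim}\label{claim:coprime}
The corollary holds when $\gcd(c,s)=1$.
\end{claim}
\begin{claimproof}
We use the usual fixed point argument. Grade $M$ by $\deg x=s$, $\deg y=c$ and $\deg g_{i+1}=\deg g_i+c-sd_{i+1}$, which is consistent around the cycle. The degrees of the $g_i$ are distinct modulo $s$, so all basis vectors have distinct degrees. Choose a prime $p>2^n$ modulo which these degrees remain distinct. Choose $q\equiv1\pmod p$, and let $\zeta\in k^\times$ have order $p$.

The linear map that multiplies each basis vector $v$ by $\zeta^{\deg v}$ commutes with $x$ and $y$ up to scalars, so it permutes the submodules of each length. Its $p$th power is the identity, and the submodules it fixes are those spanned by basis vectors. Hence $s_m(M)\equiv r_m\pmod p$. By Claim~\ref{claim:double} and Theorem~\ref{thm:main}, we get $r_m\equiv r_{n-m}\pmod p$. Both numbers are less than $p$, so they are equal.
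\end{claimproof}

In the general case we may assume $s\ge2$ and, after a rotation, $a_1\ge2h$. We let $a_1\ge2h$ vary and keep the other parts fixed. Given $z_2,\ldots,z_s$, the coordinate $z_1$ runs from $u$ to $a_1-v$, where
\[u=\max(0,z_s-a_s+h),\qquad v=\max(0,h-z_2)\]
lie between $0$ and $h$. Summing a geometric series shows that $\rho(t)=\sum_mr_mt^m$ has the form $F(t)+G(t)t^{a_1}$, with rational functions $F,G$ independent of $a_1$. So does $\rho(t)-t^n\rho(1/t)$. This difference vanishes for infinitely many $a_1$ by Claim~\ref{claim:coprime}, and hence for all of them.
\end{proof}

If $h\ge2$ and some $a_i<2h$, then $M$ is still perfect over $S/(x^hy)$. This ring has multiplicity $h+1$, and $\eta$ no longer preserves $I$, so the step that lowers the order of $f$ is unavailable. The symmetry can indeed fail, as it does for $a=(6,4,5)$ and $h=3$ \cite{KOOR}.

\section{Comments, Questions and Future Directions}\label{sec:further}

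We close with some remarks and open problems.

\begin{itemize}
\item \textbf{Unimodality:} The rank sequences of finite abelian $p$-groups are unimodal, and Butler \cite{Butler} proved that this even holds coefficientwise in $p$. Over the node, consider $\coker(yI_2-xT)$ with $T\in\GL_2(\FF_q)$. If $T$ preserves exactly $b$ lines in $\FF_q^2$, the rank sequence is
\[(1,\ q+1,\ bq+1,\ q+1,\ 1).\]
This has a dip in the middle when $b=0$, and at $q=1$ it then becomes the sequence of the exceptional circular fence $(1,1,1,1)$. The dip disappears over $\FF_{q^2}$. Does every perfect module over $\FF_q[[x,y]]/(f)$, with $f$ of order two, become unimodal after a finite extension of the field?

\item \textbf{Higher multiplicity:} Some symmetry survives over every Gorenstein curve ring. Modules of length at most two are self-dual, so the formula in the proof of Proposition~\ref{prop:criterion} shows that $s_i(M)=s_{n-i}(M)$ for $i\le3$ and every perfect $M$ of length $n$. Over a planar ring, the weights $w_a$ satisfy the conditions of that proposition. It would be interesting to describe all weights that do.

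\item \textbf{Bijective proofs:} Our argument passes through an alternating sum, and gives no matching between the submodules of length $i$ and those of colength $i$. Is there one that extends the bijection of Elizalde and Sagan? Over the complex numbers, do the two varieties of submodules have the same Betti numbers?

\item \textbf{Other groups:} The commutativity theorem of \cite{BKPW} holds for a wide class of reductive groups. We do not know the right analogue of $T(a)$ for such a group and an arbitrary divisor on a planar curve.
\end{itemize}

\end{document}
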